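\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Unboundedness of the Diagonal Linnik--Selberg Sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linnik and Selberg conjectured that the Kloosterman sums $S(m,n;c)$ satisfy $\sum_{c\le x}S(m,n;c)/c\ll x^{\varepsilon}$. We show that the factor $x^{\varepsilon}$ cannot be replaced by a constant, even when $m$ and $n$ are fixed. For every fixed $n\ge1$ we prove that
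\[
\sum_{c\le x}\frac{S(n,n;c)}{c}=\Omega_{\pm}(\log^{*}x),
\]
where $\log^{*}$ is the iterated logarithm. Similarly, $\sum_{c\le x}S(1,1;c)$ is not $O(x)$. These bounds also fail in mean square over the intervals $[Y,eY]$. The results are unconditional. In particular, we assume nothing about the multiplicities or the linear independence of the spectral parameters of Maass forms.
\end{abstract}

\maketitle

\section{Introduction}

For positive integers $m,n,c$, let
\[
S(m,n;c)=\sum_{d\bar d\equiv1\ (\mathrm{mod}\ c)}e^{2\pi i(md+n\bar d)/c}
\]
be the Kloosterman sum. It is real, and for fixed $m$ and $n$ Weil's bound gives $S(m,n;c)\ll c^{1/2+\varepsilon}$. In the 1960s Linnik and Selberg predicted a second square-root cancellation in the sum over $c$.

\begin{conjecture}[{\cite{Linnik,Selberg}}]\label{LS}
For fixed $m,n\ge1$ and $\varepsilon>0$,
\[
\sum_{c\le x}\frac{S(m,n;c)}{c}\ll x^{\varepsilon}.
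\]
\end{conjecture}

Kuznetsov expressed such sums through the spectrum of the Laplacian on the modular surface, and obtained the following bound.

\begin{theorem}[{\cite{Kuznetsov}}]
For fixed $m,n\ge1$ and $x\ge 2$,
\[
\sum_{c\le x}\frac{S(m,n;c)}{c}\ll x^{1/6}(\log x)^{1/3}.
\]
\end{theorem}

Sarnak and Tsimerman \cite{ST} gave a version that is uniform in $m$ and $n$. A recent preprint \cite{logfactor} improves the logarithmic factor, but the exponent $1/6$ still stands.

Less is known in the opposite direction. If $m$ and $n$ may grow with $x$, then large Hecke eigenvalues produce large values of the sum (see Murty \cite{Murty}). For fixed $m$ and $n$, the only lower bound we know of comes from the poles of Selberg's zeta function $\sum_c S(m,n;c)c^{-2s}$ on the line $\Re(s)=1/2$. The existence of such a pole shows that the sum does not tend to a limit. On the other hand, the sum becomes bounded once the cutoff $c\le x$ is replaced by a fixed smooth weight in $c/x$. So it is natural to ask whether Conjecture \ref{LS} holds with $\varepsilon=0$.

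\begin{question}\label{Q}
For fixed $m$ and $n$, is $\sum_{c\le x}S(m,n;c)/c$ a bounded function of $x$?
\end{question}

This is the analogue for Kloosterman sums of the question whether $x^{-1/2}\sum_{k\le x}\mu(k)$ is bounded. Ingham \cite{Ingham} proved that the latter function is unbounded if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\mathbb{Q}$. Without such a hypothesis only finite lower bounds for its oscillation are known, as in the work of Odlyzko and te Riele \cite{OtR}. To apply Ingham's method to Question \ref{Q} one would need linear independence of the spectral parameters of Maass forms, which is also unproved.

We answer Question \ref{Q} unconditionally when $m=n$. This includes the classical sums $S(1,1;c)$. To treat the usual normalizations together, we put, for real $a\ge0$,
\[
L(x;n,a)=\sum_{c\le x}\frac{S(n,n;c)}{c}\Big(\frac cx\Big)^{a}.
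\]
Let $E_0=1$ and $E_{k+1}=\exp(E_k)$, and let $\log^{*}x$ be the least $k\ge 0$ with $E_k\ge x$.

\begin{theorem}\label{main}
Fix an integer $n\ge1$ and a real number $a\ge0$. For all $X\ge1$ we have
\[
\sup_{1\le x\le X}L(x;n,a)\ge\frac{\log^{*}X}{4\pi}-O(1)
\quad\text{and}\quad
\inf_{1\le x\le X}L(x;n,a)\le-\frac{\log^{*}X}{4\pi}+O(1).
\]
\end{theorem}

The choices $a=0$, $a=1/2$ and $a=1$ give the next statement.

\begin{corollary}
For every fixed $n\ge1$, each of the functions
\[
\sum_{c\le x}\frac{S(n,n;c)}{c},\qquad
\frac1{\sqrt x}\sum_{c\le x}\frac{S(n,n;c)}{\sqrt c},\qquad
\frac1x\sum_{c\le x}S(n,n;c)
\]
is $\Omega_{\pm}(\log^{*}x)$. In particular, each has limit superior $+\infty$ and limit inferior $-\infty$.
\end{corollary}

One might hope to recover boundedness by averaging over $x$ in a range $[Y,eY]$. This fails too.

\begin{theorem}\label{meansquare}
Fix $n\ge1$ and $a\ge0$. For all sufficiently large $X$,
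\[
\sup_{1\le Y\le X}\int_Y^{eY}L(x;n,a)^2\,\frac{dx}{x}\gg\log^{*}X.
\]
\end{theorem}

Finally, large values of both signs recur with bounded gaps on the logarithmic scale.

\begin{theorem}\label{recurrence}
Fix $n\ge1$ and $a\ge0$. For every $V>0$ there is $B>1$ such that, for all sufficiently large $Y$, the interval $[Y,BY]$ contains points $x_+$ and $x_-$ with
\[
L(x_+;n,a)>V\quad\text{and}\quad L(x_-;n,a)<-V.
\]
\end{theorem}

We now describe the method. As a function of $y$, the sum $L(2\pi ne^{y};n,a)$ is modelled for large positive $y$ by a formal series $\Re\sum_j b_je^{it_jy}$, where the $t_j/2$ are the spectral parameters. Since Littlewood \cite{Littlewood}, the standard way to make such a series large without linear independence has been to find a point where it is infinite, and to return near that point by Dirichlet's approximation theorem. Phillips and Rudnick \cite{PR} did this with the Maass spectrum in the hyperbolic circle problem. In those problems the coefficients have nearly constant argument, so that they add up near $y=0$. Here the argument of $b_j$ rotates like $t_j\log t_j$.

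We look instead at large \emph{negative} $y$, where the series no longer represents $L$. The diagonal term of Kuznetsov's formula forces the series to contain there the oscillation $-\pi^{-1}\sin(e^{-y})$, which becomes faster and faster but does not decay. Suppose that some weighted average of the series is already large. By Dirichlet's theorem the same average recurs far to the left. There we concentrate the weight on the peaks of the fast oscillation, which raises the average by $1/(2\pi)$. We repeat this $k$ times, and a last application of Dirichlet's theorem brings us back to positive $y$. The resulting weights are Riesz products, used much as in the classical proof of Sidon's theorem on lacunary series \cite[Chapter VI]{Zygmund}.

\begin{remarks}
(i) Each repetition costs two exponentials, which accounts for the function $\log^{*}x$. We do not expect this to be the true order of growth. There are about $T^2$ frequencies $t_j\le T$, and $\sum_{t_j\le T}|b_j|$ is about $T^{1/2}$. If the phases behaved independently, one would therefore expect extreme values of size $(\log\log x)^{1/4+o(1)}$. This is only a heuristic.

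(ii) The hypothesis $m=n$ is needed for the main term in \eqref{W} below. For $m\ne n$ the corresponding spectral sum has no such main term, and our argument gives nothing.
\end{remarks}

Thus the following part of Question \ref{Q} remains open.

\begin{question}
Is $\sum_{c\le x}S(m,n;c)/c$ unbounded for fixed $m\ne n$?
\end{question}

Section \ref{explicit} derives an explicit formula for smooth averages of $L(x;n,a)$, keeping track of the dependence on the weight. Section \ref{oscillation} finds the almost periods of the spectral side and its oscillation at negative $y$. In Section \ref{riesz} we construct the weights, and Section \ref{proofs} deduces the three theorems.

\begin{notation}
From now on $n\ge1$ and $a\ge0$ are fixed, and we write $L(x)=L(x;n,a)$. Implied constants may depend on $n$ and $a$, but on nothing else. For $g>0$, the relation $f=\Omega_{\pm}(g)$ means that $\limsup f/g>0$ and $\liminf f/g<0$ at infinity. We let $\T$ be the space of real-valued $C^\infty$ functions on $\R$ with support in $[0,1]$. For $\psi\in\T$ we put
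\[
\|\psi\|=\max_{0\le l\le3}\ \sup_u|\psi^{(l)}(u)|,\qquad
\widehat\psi(t)=\int_0^1\psi(u)e^{itu}\,du .
\]
Integration by parts shows that $\widehat\psi$ and its first two derivatives are $\ll\|\psi\|(1+|t|)^{-3}$. We abbreviate $\int_0^1 f(u)\,du$ to $\int f$. Once and for all we fix $\psi_0\in\T$ with $\psi_0\ge0$ and $\int\psi_0=1$.
\end{notation}

\section{An Explicit Formula for Averages of $L(x)$}\label{explicit}

Let $(u_j)$ be an orthonormal basis of Hecke--Maass cusp forms for $\mathrm{SL}_2(\mathbb{Z})$, with Laplace eigenvalues $\frac14+\kappa_j^2$ and Fourier expansions
\[
u_j(\xi+i\eta)=\sqrt{\eta}\sum_{m\ne0}\rho_j(m)K_{i\kappa_j}(2\pi|m|\eta)e^{2\pi im\xi}.
\]
For this group the $\kappa_j$ are real and may be taken to exceed $1$. Put
\[
t_j=2\kappa_j,\qquad w_j=\frac{|\rho_j(n)|^2}{\cosh\pi\kappa_j}.
\]
Weyl's law gives
\begin{equation}\label{weyl}
\#\{j: t_j\le T\}\ll T^2 .
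\end{equation}
For these facts see \cite[Chapter 11]{Iwaniec}. We also need two results of Kuznetsov.

\begin{theorem}[Kuznetsov]\label{kuz}
(a) For $T\ge1$,
\begin{equation}\label{W}
\sum_{t_j\le T}w_j=\frac{T^2}{4\pi^2}+O(T\log 2T).
\end{equation}

(b) There are real numbers $h_k\ll k$, depending only on $k$ and $n$, such that for every smooth function $\phi$ with compact support in $(0,\infty)$,
\[
\sum_{c\ge1}\frac{S(n,n;c)}{c}\,\phi\Big(\frac{4\pi n}{c}\Big)
=\sum_jw_j\phi^{+}(\kappa_j)+\int_{\R}\omega(r)\phi^{+}(r)\,dr
+\sum_{k\ge1}h_k\int_0^\infty J_{2k-1}(x)\phi(x)\frac{dx}{x}.
\]
Here, with $\sigma_s(n)=\sum_{d\mid n}d^s$,
\[
\phi^{+}(r)=\frac{\pi i}{2\sinh\pi r}\int_0^\infty\big(J_{2ir}(x)-J_{-2ir}(x)\big)\phi(x)\frac{dx}{x},
\qquad
\omega(r)=\frac{|\sigma_{2ir}(n)|^2}{\pi|\zeta(1+2ir)|^2}.
\]
\end{theorem}

\begin{proof}
Part (a) is \cite[Theorem 6]{Kuznetsov}. Part (b) is the sum formula of \cite{Kuznetsov}; see also \cite[Chapter 2]{Motohashi}. Our normalization is that of \cite[(3.18), (3.19)]{IM}. The last sum is the contribution of the holomorphic cusp forms, and the bound for $h_k$ follows from \cite[(3.30), (3.32)]{IM}.
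\end{proof}

For real $r\ne0$ define
\begin{equation}\label{beta}
\beta(r)=\frac{-\pi i}{\sinh(\pi r)\,\Gamma(1-2ir)}=2\cosh(\pi r)\,\Gamma(2ir).
\end{equation}
The two expressions agree by the reflection formula. The function $\beta$ has a simple pole at $0$, and Stirling's formula gives
\begin{equation}\label{stirling}
\beta(t/2)=\sqrt{\frac{2\pi}{t}}\;e^{i(t\log(t/e)-\pi/4)}\big(1+O(1/t)\big)\qquad(t\ge1).
\end{equation}
Write $v_c=\log(c/(2\pi n))$. We first treat the smooth sum
\[
U(\psi,y)=\sum_{c\ge1}\frac{S(n,n;c)}{c}\,\psi(v_c-y).
\]

\begin{lemma}\label{smooth}
For $\psi\in\T$ and $y\ge0$,
\[
U(\psi,y)=\Re\sum_jw_j\beta(\kappa_j)\widehat\psi(t_j)e^{it_jy}+O\Big(\frac{\|\psi\|}{(1+y)^{2}}\Big).
\]
\end{lemma}

\begin{proof}
Apply Theorem \ref{kuz}(b) with $\phi(x)=\psi(\log(2/x)-y)$. The left side is $U(\psi,y)$. For real $r\ne 0$ put $A(r)=\int_0^\infty J_{-2ir}(x)\phi(x)\,dx/x$. Since $\phi$ is real,
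\[
\phi^{+}(r)=\frac{\pi i}{2\sinh\pi r}\big(\overline{A(r)}-A(r)\big)=\Re\Big(\frac{-\pi iA(r)}{\sinh\pi r}\Big).
\]
Inserting the power series of the Bessel function and substituting $x=2e^{-u-y}$, we get
\[
A(r)=\sum_{l\ge0}\frac{(-1)^le^{(2ir-2l)y}}{l!\,\Gamma(l+1-2ir)}\int_0^1\psi(u)e^{(2ir-2l)u}\,du .
\]
For $l\ge1$ we have $|\Gamma(l+1-2ir)|\ge|\Gamma(1-2ir)|$, and three integrations by parts bound the integral by $O(\|\psi\|(1+|r|)^{-3})$, uniformly in $l$. Hence
\begin{equation}\label{phiplus}
\phi^{+}(r)=\Re\big(\beta(r)\widehat\psi(2r)e^{2iry}\big)+O\Big(\frac{\|\psi\|\,|\beta(r)|\,e^{-2y}}{(1+|r|)^{3}}\Big).
\end{equation}

The function $1/\zeta(1+2ir)$ is smooth on $\R$ and vanishes at $r=0$. By the classical estimates on the line $\Re(s)=1$, it and its first two derivatives are bounded by a power of $\log(2+|r|)$. It follows from this, \eqref{W} and \eqref{stirling} that the error term in \eqref{phiplus} contributes $O(\|\psi\|e^{-2y})$ to both the sum over $j$ and the integral over $r$. In the sum over $j$, the first term of \eqref{phiplus} gives the stated main term.

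In the integral over $r$, the first term of \eqref{phiplus} gives $\Re\int_{\R}H(r)e^{2iry}\,dr$, where $H(r)=\omega(r)\beta(r)\widehat\psi(2r)$. The double zero of $\omega$ at $0$ cancels the pole of $\beta$, so $H$ is smooth. For $|r|\ge1$, logarithmic differentiation of \eqref{beta} shows that $\beta$, $\beta'$ and $\beta''$ are $\ll|r|^{-1/2}\log^2(2|r|)$. Thus $H$, $H'$ and $H''$ are $\ll\|\psi\|(1+|r|)^{-3}$. The integral is therefore $\ll\|\psi\|(1+y)^{-2}$, by the trivial estimate if $y\le1$ and by two integrations by parts if $y>1$.

Lastly, $|J_{2k-1}(x)|\le(x/2)^{2k-1}/(2k-1)!$ for $x>0$, and $x/2\le e^{-y}$ on the support of $\phi$. So the sum over $k$ is $O(\|\psi\|e^{-y})$.
\end{proof}

We next pass to the sharp cutoff. Put
\[
b_j=\frac{w_j\beta(\kappa_j)}{a+it_j}.
\]
By \eqref{stirling},
\begin{equation}\label{bj}
b_j=\sqrt{2\pi}\;w_jt_j^{-3/2}e^{i(t_j\log(t_j/e)-3\pi/4)}\big(1+O(1/t_j)\big).
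\end{equation}
Together with \eqref{W} this gives $\sum_{t_j\le T}|b_j|\ll T^{1/2}$. By dyadic summation we obtain, for $T\ge1$,
\begin{equation}\label{bsums}
\sum_{t_j>T}\frac{|b_j|}{t_j^{3}}\ll T^{-5/2},\qquad
\sum_j\frac{|b_j|}{T+t_j}\ll T^{-1/2}.
\end{equation}
For $\psi\in\T$ and every real $y$ define
\[
I(\psi,y)=\int_0^1L(2\pi ne^{y+u})\psi(u)\,du,\qquad
F(\psi,y)=\Re\sum_jb_j\widehat\psi(t_j)e^{it_jy}.
\]
Both are linear in $\psi$. The series for $F$ converges absolutely and uniformly in $y$, and so does its termwise derivative in $y$.

\begin{proposition}\label{formula}
For $\psi\in\T$ and $y\ge0$,
\[
I(\psi,y)=F(\psi,y)+O\Big(\int|\psi|+\frac{\|\psi\|}{(1+y)^{2}}\Big).
\]
\end{proposition}

\begin{proof}
Interchanging the finite sum and the integral gives
\begin{equation}\label{IPsi}
I(\psi,y)=\sum_{c\ge1}\frac{S(n,n;c)}{c}\,\Psi(v_c-y),
\qquad\text{where}\quad
\Psi(v)=\int_v^\infty e^{a(v-u)}\psi(u)\,du .
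\end{equation}
Note that $\Psi'=a\Psi-\psi$, and that $\Psi(v)=0$ for $v\ge1$.

Suppose first that $\int_0^1e^{-au}\psi(u)\,du=0$. Then $\Psi\in\T$ and $\|\Psi\|\ll\|\psi\|$, and the differential equation gives $\widehat\Psi(t)=\widehat\psi(t)/(a+it)$ for $t>0$. Since $I(\psi,y)=U(\Psi,y)$, Lemma \ref{smooth} yields
\begin{equation}\label{case1}
I(\psi,y)-F(\psi,y)\ll\|\psi\|(1+y)^{-2}.
\end{equation}

Next take the fixed function $\psi_0$, and put $D(y)=I(\psi_0,y)-F(\psi_0,y)$. By \eqref{IPsi}, the operator $\frac{d}{dy}+a$ takes $I(\psi_0,y)$ to $U(\psi_0,y)$. It takes $F(\psi_0,y)$ to the main term in Lemma \ref{smooth}. Hence $D'(y)+aD(y)\ll(1+y)^{-2}$. As $a\ge0$, we get
\begin{equation}\label{case2}
D(y)=e^{-ay}D(0)+\int_0^ye^{-a(y-z)}\big(D'(z)+aD(z)\big)\,dz\ll1 .
\end{equation}

For general $\psi$, write $\psi=\lambda\psi_0+\psi_1$, with $\lambda$ chosen so that $\int_0^1e^{-au}\psi_1(u)\,du=0$. Then $\lambda\ll\int|\psi|\le\|\psi\|$ and $\|\psi_1\|\ll\|\psi\|$. Now apply \eqref{case1} to $\psi_1$ and \eqref{case2} to $\psi_0$.
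\end{proof}

\section{Recurrence and Oscillation of $F(\psi,y)$}\label{oscillation}

Proposition \ref{formula} concerns only $y\ge0$, but $F(\psi,y)$ is defined on the whole line. Its almost periods let us move between the two half-lines.

\begin{lemma}\label{dirichlet}
There is an absolute constant $C$ with the following property. For every $X\ge2$ there is a number $\tau$ with $2X\le\tau\le\exp(CX^2\log X)$ such that
\[
F(\psi,y+\tau)-F(\psi,y)\ll\|\psi\|X^{-2}
\]
for all $\psi\in\T$ and all $y\in\R$.
\end{lemma}

\begin{proof}
Let $Q=\lceil X^2\rceil$, and let $N$ be the number of $j$ with $t_j\le X$. By Dirichlet's theorem there is an integer $d$ with $1\le d\le Q^N$ such that each number $dXt_j/\pi$ with $t_j\le X$ is within $1/Q$ of an integer. Put $\tau=2Xd$. The bounds for $\tau$ follow from \eqref{weyl}. Since $e^{it_j\tau}-1\ll X^{-2}$ for $t_j\le X$, we have by \eqref{bsums}
\[
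F(\psi,y+\tau)-F(\psi,y)\ll\|\psi\|\Big(X^{-2}\sum_{t_j\le X}\frac{|b_j|}{t_j^3}+\sum_{t_j>X}\frac{|b_j|}{t_j^3}\Big)\ll\|\psi\|X^{-2}.\qedhere
\]
\end{proof}

To detect the oscillation at negative $y$, we need a test function whose Fourier transform cancels the phase $t\log t$ in \eqref{bj}.

\begin{lemma}\label{phase}
Let $\psi\in\T$ and $K\ge3$. For $t\ge0$,
\begin{equation}\label{minus}
\int_0^1\psi(u)e^{i(tu-Ke^{-u})}\,du\ll\frac{\|\psi\|}{K+t},
\end{equation}
and for $t>0$,
\begin{equation}\label{plus}
\int_0^1\psi(u)e^{i(tu+Ke^{-u})}\,du
=\sqrt{\frac{2\pi}{t}}\;e^{i(t\log(eK/t)+\pi/4)}\,\psi\Big(\log\frac Kt\Big)+O\Big(\frac{\|\psi\|}{K+t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
On $[0,1]$ the phase in \eqref{minus} has first derivative $t+Ke^{-u}\gg K+t$ and second derivative $O(K)$. One integration by parts proves \eqref{minus}. The same argument proves \eqref{plus} when $t\notin[K/10,10K]$, since then $|t-Ke^{-u}|\gg K+t$ on $[0,1]$ and the main term vanishes.

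For $K/10\le t\le10K$, put $u_0=\log(K/t)$ and $u=u_0+v$. The integral in \eqref{plus} becomes
\[
e^{itu_0}\int_{\R}\psi(u_0+v)e^{itf(v)}\,dv,\qquad f(v)=v+e^{-v}.
\]
The amplitude is supported in $[-4,4]$. The function $f$ is independent of all the parameters, its only critical point is $v=0$, and $f(0)=f''(0)=1$. By the stationary phase formula \cite[Theorem 7.7.5, with $k=1$]{Hormander}, the last integral equals
\[
\sqrt{2\pi/t}\;e^{i(t+\pi/4)}\psi(u_0)+O(\|\psi\|/t).
\]
This gives \eqref{plus}.
\end{proof}

For $K\ge3$ we set
\[
s_K(u)=-\sin(Ke^{-u}).
\]
The essential feature of the next result is that its main term does not decay with $K$.

\begin{proposition}\label{gain}
For $\psi\in\T$ and $K\ge3$ we have $\int\psi s_K\ll\|\psi\|/K$ and
\[
F(\psi s_K,-\log K)=\frac1{2\pi}\int\psi+O\big(\|\psi\|K^{-1/2}\big).
\]
\end{proposition}

\begin{proof}
The first claim is the imaginary part of \eqref{minus} at $t=0$. For the second, write $-\sin\theta=\frac i2(e^{i\theta}-e^{-i\theta})$. Lemma \ref{phase} gives, for $t>0$,
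\[
\widehat{\psi s_K}(t)\,e^{-it\log K}
=\sqrt{\frac{\pi}{2t}}\;e^{-i(t\log(t/e)-3\pi/4)}\,\psi\Big(\log\frac Kt\Big)+O\Big(\frac{\|\psi\|}{K+t}\Big).
\]
We set $t=t_j$, multiply by $b_j$ and sum over $j$. By \eqref{bsums} the error terms contribute $O(\|\psi\|K^{-1/2})$. In the main terms the phase is exactly opposite to that in \eqref{bj}. Only $K/e\le t_j\le K$ occur there, so by \eqref{W} the term $O(1/t_j)$ in \eqref{bj} contributes $O(\|\psi\|/K)$. Thus
\[
F(\psi s_K,-\log K)=\pi\sum_jw_j\,g(t_j)+O\big(\|\psi\|K^{-1/2}\big),
\qquad g(t)=t^{-2}\psi\Big(\log\frac Kt\Big).
\]
The function $g$ is supported in $[K/e,K]$, and $g'\ll\|\psi\|K^{-3}$. Partial summation with \eqref{W} gives
\[
\sum_jw_j\,g(t_j)=\frac1{2\pi^2}\int_0^\infty g(t)\,t\,dt+O\Big(\frac{\|\psi\|\log K}{K}\Big).
\]
Since $\int_0^\infty g(t)\,t\,dt=\int\psi$, the proposition follows.
\end{proof}

\section{Construction of the Weights}\label{riesz}

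Let $X_0\ge\max(2,\|\psi_0\|)$ be a sufficiently large constant, depending only on $n$ and $a$. The implied constants in this section do not depend on $X_0$ or on $k$. Define
\[
X_{k+1}=\exp\exp(X_k^3).
\]
This sequence satisfies $\sum_{l\ge k}1/X_l\ll1/X_k$. Let $\tau_k$ be the number given by Lemma \ref{dirichlet} for $X=X_k$. Since $X_0$ is large,
\begin{equation}\label{tau}
2X_k\le\tau_k\le\tfrac18\log X_{k+1}.
\end{equation}
Put
\[
y_0=0,\qquad y_{k+1}=y_k-\tau_k,\qquad K_k=e^{-y_{k+1}} .
\]
If $-X_k\le y_k\le0$, then $2X_k\le-y_{k+1}\le2\tau_k\le\frac14\log X_{k+1}$. By induction, for all $k\ge0$,
\begin{equation}\label{sizes}
-X_k\le y_k\le0,\qquad e^{X_k}\le K_k\le X_{k+1}^{1/4}.
\end{equation}
We now define the following elements of $\T$:
\[
P_k^{\pm}=\psi_0\prod_{0\le l<k}(1\pm s_{K_l}),\qquad
G_k=\psi_0\sum_{0\le l<k}s_{K_l}.
\]
The functions $P_k^{\pm}$ are nonnegative. Write $\mu_k^{\pm}=\int P_k^{\pm}$.

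\begin{proposition}\label{weights}
For all $k\ge0$ and either choice of sign, the following hold.

(a) $\|P_k^{\pm}\|\le X_k$ and $\|G_k\|\le X_k$.

(b) $\frac12\le\mu_k^{\pm}\le2$ and $\displaystyle F(P_k^{\pm},y_k)=\pm\frac{k\mu_k^{\pm}}{2\pi}+O(1)$.

(c) $\int G_k^2\ll k$ and $\displaystyle F(G_k,y_k)=\frac{k}{2\pi}+O(1)$.
\end{proposition}

\begin{proof}
We use the recursions
\[
P_{k+1}^{\pm}=P_k^{\pm}\pm P_k^{\pm}s_{K_k},\qquad G_{k+1}=G_k+\psi_0s_{K_k}.
\]

(a) This is true for $k=0$. Suppose that it holds for $k$. By Leibniz's rule, $\|P_{k+1}^{\pm}\|$ and $\|G_{k+1}\|$ are $O(X_kK_k^3)$. Since $X_0$ is large, \eqref{sizes} shows that they are at most $K_k^4\le X_{k+1}$.

For the other two parts, let $\psi\in\T$ satisfy $\|\psi\|\le X_k$. Recall that $y_{k+1}=y_k-\tau_k=-\log K_k$ and $K_k\ge e^{X_k}$. Lemma \ref{dirichlet} and Proposition \ref{gain} therefore give
\begin{align}
F(\psi,y_{k+1})&=F(\psi,y_k)+O(1/X_k),\label{step1}\\
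F(\psi s_{K_k},y_{k+1})&=\frac1{2\pi}\int\psi+O(1/X_k),\label{step2}\\
\int\psi s_{K_k}&=O(1/X_k).\label{step3}
\end{align}

(b) By (a) and \eqref{step3}, $\mu_{k+1}^{\pm}-\mu_k^{\pm}\ll1/X_k$. Hence
\begin{equation}\label{mass}
\mu_l^{\pm}=\mu_k^{\pm}+O(1/X_l)\qquad(0\le l\le k).
\end{equation}
Since $\mu_0^{\pm}=1$ and $X_0$ is large, the case $l=0$ gives $\frac12\le\mu_k^{\pm}\le2$. Next, \eqref{step1} and \eqref{step2} with $\psi=P_k^{\pm}$ give
\[
F(P_{k+1}^{\pm},y_{k+1})=F(P_k^{\pm},y_k)\pm\frac{\mu_k^{\pm}}{2\pi}+O(1/X_k).
\]
Summing these relations and using \eqref{mass}, we obtain
\[
F(P_k^{\pm},y_k)=F(\psi_0,0)\pm\frac1{2\pi}\sum_{0\le l<k}\mu_l^{\pm}+O(1)=\pm\frac{k\mu_k^{\pm}}{2\pi}+O(1).
\]

(c) We have $\|G_k\psi_0\|\ll X_k$, so the first claim of Proposition \ref{gain} gives
\[
\int G_{k+1}^2=\int G_k^2+2\int G_k\psi_0s_{K_k}+\int\psi_0^2s_{K_k}^2=\int G_k^2+O(1).
\]
Also, \eqref{step1} with $\psi=G_k$ and \eqref{step2} with $\psi=\psi_0$ give
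\[
F(G_{k+1},y_{k+1})=F(G_k,y_k)+\frac1{2\pi}+O(1/X_k).
\]
Since $G_0=0$, both assertions follow by summation.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{meansquare} and \ref{recurrence}}\label{proofs}

We first return to the positive half-line. Put
\[
z_k=y_k+\tau_k,\qquad Y_k=2\pi ne^{z_k}.
\]
By \eqref{tau} and \eqref{sizes}, $X_k\le z_k\le\frac18\log X_{k+1}$. Since $X_0$ is large, it follows that
\begin{equation}\label{location}
[Y_k,eY_k]\subset[1,X_{k+1}].
\end{equation}
If $\psi\in\T$ and $\|\psi\|\le X_k$, then Proposition \ref{formula} and Lemma \ref{dirichlet} give
\begin{equation}\label{transfer}
\int_0^1L(Y_ke^u)\psi(u)\,du=I(\psi,z_k)=F(\psi,y_k)+O\Big(1+\int|\psi|\Big).
\end{equation}

We also need to compare $X_k$ with the towers $E_k$. Choose an integer $m_0$ with $4X_0^3\le E_{m_0}$. Since $\log4+3e^{s}\le e^{4s}$ for $s\ge1$, we have $4X_{k+1}^3\le\exp\exp(4X_k^3)$. By induction, $X_k\le4X_k^3\le E_{m_0+2k}$. Given a large $X$, put $\ell=\log^{*}X$ and $k=\lfloor(\ell-m_0-3)/2\rfloor$. Then $X_{k+1}\le E_{\ell-1}<X$. So this $k$ satisfies
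\begin{equation}\label{choice}
X_{k+1}\le X,\qquad k=\tfrac12\log^{*}X+O(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $X$ is large, and we choose $k$ as in \eqref{choice}. By \eqref{transfer} and parts (a) and (b) of Proposition \ref{weights},
\[
\frac1{\mu_k^{\pm}}\int_0^1L(Y_ke^u)P_k^{\pm}(u)\,du=\pm\frac{k}{2\pi}+O(1).
\]
The function $P_k^{\pm}/\mu_k^{\pm}$ is a probability density on $[0,1]$. So for each sign there is $x\in[Y_k,eY_k]$ with
\[
\pm L(x)\ge\frac{k}{2\pi}-O(1)=\frac{\log^{*}X}{4\pi}-O(1).
\]
By \eqref{location} and \eqref{choice}, we have $1\le x\le X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{meansquare}]
Choose $k$ as in \eqref{choice}. By Proposition \ref{weights}(c) and the Cauchy--Schwarz inequality, $\int|G_k|\ll\sqrt k$. Hence \eqref{transfer} gives
\[
\int_0^1L(Y_ke^u)G_k(u)\,du=\frac{k}{2\pi}+O(\sqrt k).
\]
For large $k$, a second application of the Cauchy--Schwarz inequality shows that
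\[
k^2\ll\int G_k^2\cdot\int_0^1L(Y_ke^u)^2\,du\ll k\int_{Y_k}^{eY_k}L(x)^2\,\frac{dx}{x}.
\]
Since $1\le Y_k\le X$ and $k\gg\log^{*}X$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{recurrence}]
Fix $k$. Each of the two functions $y\mapsto F(P_k^{\pm},y)$ is the sum of an absolutely convergent trigonometric series, so it is almost periodic in the sense of Bohr. Hence there is $R_k>0$ such that, for either sign, every interval of length $R_k$ contains a point $y$ with
\[
|F(P_k^{\pm},y)-F(P_k^{\pm},y_k)|\le1 .
\]
If moreover $y\ge X_k$, then Propositions \ref{formula} and \ref{weights} give
\[
\frac{I(P_k^{\pm},y)}{\mu_k^{\pm}}=\pm\frac{k}{2\pi}+O(1),
\]
with an implied constant independent of $k$. Choose $k$ so large that this forces $\pm I(P_k^{\pm},y)/\mu_k^{\pm}>V$. Then $\pm L(x)>V$ for some $x\in[2\pi ne^{y},2\pi ne^{y+1}]$. For $Y\ge2\pi ne^{X_k}$ we may take $y$ in the interval of length $R_k$ that starts at $\log(Y/(2\pi n))$. The theorem follows with $B=e^{R_k+1}$.
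\end{proof}

\begin{thebibliography}{99}

\bibitem{Linnik}
Yu.~V. Linnik, \emph{Additive problems and eigenvalues of the modular operators}, Proc. Internat. Congr. Mathematicians (Stockholm, 1962), Inst. Mittag-Leffler, Djursholm, 1963, 270--284.

\bibitem{Selberg}
A. Selberg, \emph{On the estimation of Fourier coefficients of modular forms}, Proc. Sympos. Pure Math., vol.~VIII, Amer. Math. Soc., Providence, RI, 1965, 1--15.

\bibitem{Kuznetsov}
N.~V. Kuznetsov, \emph{Petersson's conjecture for cusp forms of weight zero and Linnik's conjecture. Sums of Kloosterman sums}, Mat. Sb. (N.S.) \textbf{111(153)} (1980), 334--383; English transl., Math. USSR-Sb. \textbf{39} (1981), 299--342.

\bibitem{ST}
P. Sarnak and J. Tsimerman, \emph{On Linnik and Selberg's conjecture about sums of Kloosterman sums}, Algebra, arithmetic, and geometry, vol.~II, Progr. Math., vol.~270, Birkh\"auser, Boston, 2009, 619--635.

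\bibitem{logfactor}
\emph{An improvement of the logarithmic factor in Kuznetsov's bound for sums of Kloosterman sums}, preprint, arXiv:2612.43243.

\bibitem{Murty}
M.~Ram Murty, \emph{On the estimation of eigenvalues of Hecke operators}, Rocky Mountain J. Math. \textbf{15} (1985), 521--533.

\bibitem{Ingham}
A.~E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{OtR}
A.~M. Odlyzko and H.~J.~J. te Riele, \emph{Disproof of the Mertens conjecture}, J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem{Littlewood}
J.~E. Littlewood, \emph{Sur la distribution des nombres premiers}, C. R. Acad. Sci. Paris \textbf{158} (1914), 1869--1872.

\bibitem{PR}
R. Phillips and Z. Rudnick, \emph{The circle problem in the hyperbolic plane}, J. Funct. Anal. \textbf{121} (1994), 78--116.

\bibitem{Zygmund}
A. Zygmund, \emph{Trigonometric series}, vol.~I, 2nd ed., Cambridge University Press, Cambridge, 1959.

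\bibitem{Iwaniec}
H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Grad. Stud. Math., vol.~53, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{Motohashi}
Y. Motohashi, \emph{Spectral theory of the Riemann zeta-function}, Cambridge Tracts in Math., vol.~127, Cambridge University Press, Cambridge, 1997.

\bibitem{IM}
A. Ivi\'c and Y. Motohashi, \emph{The moments of the Riemann zeta-function. Part I: The fourth moment off the critical line}, Funct. Approx. Comment. Math. \textbf{35} (2006), 133--181. Equation numbers refer to arXiv:math/0408022.

\bibitem{Hormander}
L. H\"ormander, \emph{The analysis of linear partial differential operators I}, 2nd ed., Springer, Berlin, 1990.

\end{thebibliography}

\end{document}
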